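\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Jacobian algebras of closed surfaces: a direct proof by angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Ladkani's theorem that the quiver with
potential of any ideal triangulation of a closed surface is not rigid and has
a finite-dimensional symmetric Jacobian algebra. The proof works on the given
triangulation, self-folded triangles included, and over any field. It uses no
flips, mutations or derived equivalences.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, $S$ a closed connected oriented surface, and $M\subset S$
a finite non-empty set of punctures, with $|M|\ge4$ if $S$ is a sphere. Given
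scalars $x_p\in K^\times$ for $p\in M$, Labardini-Fragoso \cite{LF1} attaches
a quiver with potential (QP) to each ideal triangulation of $(S,M)$.

\begin{theorem}[Ladkani \cite{L1}]
If $S$ is a sphere and $|M|=4$, assume that $\prod_p x_p\ne1$. Then the QP of
every ideal triangulation $T$ of $(S,M)$ is not rigid, and its completed
Jacobian algebra is finite-dimensional and symmetric.
\end{theorem}

\subsection*{Previous proofs}
Finite-dimensionality was first known for the once-punctured torus
\cite{LF2} and for spheres \cite{TV}. The four-punctured sphere is the tubular
case studied in \cite{BG}.

Ladkani \cite{L1} constructs a triangulation of each surface satisfying
certain valency conditions and computes its Jacobian algebra.
Finite-dimensionality and non-rigidity then pass to the other triangulations
by three results: the connectedness of the flip graph, the compatibility of
flips with QP mutation \cite[Theorem~30]{LF1} (a case-by-case theorem), and
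the mutation invariants of \cite{DWZ}. Symmetry for the other triangulations
is deferred in \cite{L1}. It is obtained in \cite{L2} from $2$-Calabi--Yau
categories and derived equivalences.

Demonet \cite{D} reaches all triangulations through his theory of algebras of
partial triangulations. He defines these by relations attached to polygons,
compares them with Jacobian algebras, and proves a basis theorem and symmetry.
Erdmann and Skowro\'nski \cite{ES1,ES2} prove finite-dimensionality and
symmetry for the closely related weighted surface algebras. These are defined
with additional zero relations, and small valencies require separate cases.

\subsection*{What is new}
The statement is Ladkani's, and the proof is new. We give the corners of the
triangles positive angles, with sum $1$ around each puncture and sum less than
$1$ in each triangle. Each Jacobian relation then replaces a path by a heavier
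one. The only overlap of two relations lands in weight exactly $1$, and
everything of larger weight vanishes. This allows us to define a trace by
descending induction, before any basis is known. The trace gives non-rigidity,
symmetry and a basis at once.

The argument (Sections~\ref{s:angles} and~\ref{s:main}) makes no distinction
between valencies. It needs no special triangulation, no transfer between
triangulations and no auxiliary class of algebras. The only surface on which
such angles do not exist is the four-punctured sphere, which we treat by
linear algebra in Section~\ref{s:four}. From the theory of QPs we use only
that a change of variables, or the removal of a trivial summand, does not
change the Jacobian algebra \cite[Propositions~3.7 and~4.5]{DWZ}.

\subsection*{Borrowed ideas}
From \cite{L1} come the permutations $f$ and $g$, the remark that an element
equal to arbitrarily long paths is zero, and the four-step loop in
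Section~\ref{s:oct}. The weights were suggested by the degeneration to Brauer
graph algebras in \cite{L2}. Step~2 below is a diamond-lemma argument
\cite{B}. Merging the two arcs of a self-folded triangle into one vertex with
an idempotent is the device of skew-gentle algebras \cite{GP}; compare
\cite{D}. Counting criteria for angle structures are familiar in geometry;
see for example \cite{G}.

\section{The algebra}\label{s:alg}

Put $c_p=-x_p$. Paths are composed from left to right, and $e_i$ is the
trivial path at the arc $i$. Call a triangle of $T$ \emph{ordinary} if it is
not self-folded. Its three sides are then distinct arcs. The terms
\emph{side} and \emph{corner} always refer to ordinary triangles. A side $s$
is of one of two kinds.
\begin{itemize}
\item It is \emph{plain} if it is shared by two ordinary triangles. Put
$[s]=\{s\}$ and $1_s=\eps_s=e_s$.
\item It is \emph{enclosing} if it is the loop of a self-folded triangle,
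with folded arc $r$ and inner puncture $q$. Put $[s]=\{s,r\}$,
$1_s=e_s+e_r$ and $\eps_s=c_qe_r$.
\end{itemize}
The sets $[s]$ partition the arcs of $T$. The set $\{1_s,\eps_s\}$ is a basis
of the span of the $e_i$ with $i\in[s]$. Let $\eps=\sum_s\eps_s$.

A corner $a$ leads from a side $s(a)$ to the next side of its triangle in
clockwise order. Let $fa$ be the next corner of that triangle, so $f^3=1$.
Let $ga$ be the next corner around the same puncture, skipping self-folded
triangles. Thus $s(ga)=s(fa)$. If this side is plain, $fa$ and $ga$ are the
two corners starting at it. If it is enclosing, $fa=ga$ is the only one. The
$g$-orbits correspond to the punctures other than the inner punctures of
self-folded triangles. Let $n_a$ be the size of the $g$-orbit of $a$, and put
$c_a=c_p$ for its puncture $p$.

The quiver $Q$ has the arcs of $T$ as vertices. For each corner $a$ it has one
arrow $i\to j$ for every $i\in[s(a)]$ and $j\in[s(fa)]$. We also write $a$ for
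the sum of these arrows. Define the \emph{fans} $a^{[k]}$ and the elements
$B_a$ by
\[
a^{[k]}=a\,\eps\,(ga)\,\eps\cdots\eps\,(g^{k-1}a),\qquad B_a=c_a\,a^{[n_a]} .
\]
The potential is
\begin{equation}\label{e:W}
W=\sum_{f\text{-orbits}}a\cdot fa\cdot f^2a\;-\sum_{g\text{-orbits}}B_a\,\eps ,
\end{equation}
where only closed paths are retained. If $T$ has no self-folded triangles,
then $\eps=1$ and the corners are the arrows. The reader may wish to assume
this on a first reading.

To compare \eqref{e:W} with the usual definition, divide each arrow ending at
a folded arc by the corresponding $c_q$. The term of a puncture $p$ becomes
$x_p$ times the cycle around $p$ that avoids enclosing loops. Each $3$-cycle
of an ordinary triangle acquires a factor $-x_q^{-1}$ for each folded arc it
visits. This is the unreduced potential of \cite[Definition~23]{LF1} and
\cite[Definition~3.1]{LF4}. The four-punctured sphere is left out in
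\cite{LF1}, and we use the same formula for it. The only new configuration
there is a triangle with three enclosing sides.

The QP of $T$ is by definition the reduced part of $(Q,W)$. Its Jacobian
algebra is therefore isomorphic, fixing the $e_i$, to the Jacobian algebra
$\Lambda$ of $(Q,W)$. Each corner occurs once in each sum of \eqref{e:W}. So
$\Lambda$ is the completed path algebra modulo the closed ideal generated by
the relations
\begin{equation}\label{e:rel}
fa\cdot f^2a=c_a\,\eps\,(ga)^{[n_a-1]}\,\eps ,
\end{equation}
one for each corner $a$.

A \emph{trace} is a linear form $\tau$ with $\tau(xy)=\tau(yx)$. We shall
prove the following.
\begin{quote}
$(*)$ \emph{$\Lambda$ is finite-dimensional, and it has a trace $\tau$ such
that all $\tau(e_i)=0$ and the bilinear form $\tau(xy)$ is non-degenerate.}
\end{quote}
This implies the theorem. Indeed, such a form makes $\Lambda$ symmetric.
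Rigidity means that every cycle is cyclically equivalent to an element of the
Jacobian ideal. If it held, $\Lambda$ would be spanned by the $e_i$ and
commutators, which would force $\tau=0$.

\section{Angles}\label{s:angles}

In this section and the next, $(S,M)$ is not the four-punctured sphere.
Equivalently, $|M|>2\chi(S)$.

\begin{lemma}
There is a positive real function $w$ on the corners whose sum over each
$g$-orbit is $1$ and whose sum $w(\Delta)$ over each ordinary triangle
$\Delta$ is less than $1$.
\end{lemma}

\begin{proof}
The functions $w\ge0$ with sum $1$ on each $g$-orbit form a compact set.
Choose one that minimizes $\sum_\Delta w(\Delta)^2$, and let
$\mu=\max_\Delta w(\Delta)$. It suffices to prove $\mu<1$, since a small step
towards the function $a\mapsto1/n_a$ then makes $w$ positive.

Let $Y$ be a connected component, under adjacency along sides, of the set of
triangles with $w(\Delta)=\mu$. Suppose a corner in $Y$ has positive weight.
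Then every triangle meeting its $g$-orbit has sum $\mu$, for otherwise moving
a little weight along the orbit would lower the sum of squares. Hence the
whole orbit lies in $Y$. It follows that $\mu|Y|$ is the number of $g$-orbits
contained in $Y$.

Glue the triangles of $Y$ along their common sides, and attach the $h$
self-folded triangles adjacent to them. We get a connected surface with
$k=|Y|+h$ triangles, $v=\mu|Y|+h$ interior vertices, $b$ boundary edges and
Euler characteristic $\chi$. We must show $k>v$. Euler's formula gives
\[
k=2v+b-2\chi .
\]
If $b=0$, the surface is $S$, and $k-v=|M|-2\chi(S)>0$. If $b>0$, then
$\chi\le1$ and $k\ge2v-1$, so $k>v$ unless $k=v=1$. That case does not occur,
because a single ordinary triangle has no interior vertex.
\end{proof}

\section{The main argument}\label{s:main}

A \emph{word} is a product $\delta_0a_1\delta_1\cdots a_k\delta_k$ with
$k\ge0$, where the \emph{letters} $a_m$ are corners with $s(a_{m+1})=s(fa_m)$,
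and each $\delta_m$ is $1_s$ or $\eps_s$ for the side $s$ at that position.
The words form a basis of the path algebra $KQ$. The \emph{weight} of a word is
$\sum_m w(a_m)$. Only finitely many words have weight below a given bound.

Two consecutive letters are joined in exactly one of two ways: as $a\cdot fa$,
which we call a \emph{turn}, or as $a\,\eps\,(ga)$. So a word of positive
length without turns is a fan, apart from its end factors $\delta_0,\delta_k$.

To \emph{rewrite} a turn is to replace the left side of \eqref{e:rel} by the
right side. The result is a scalar multiple of a word, and
\emph{this word is strictly heavier}, since $w(fa)+w(f^2a)<1-w(a)$.

Two turns can overlap only in a product $a\cdot fa\cdot f^2a$. Its two
rewritings are
\begin{equation}\label{e:overlap}
B_a\,\eps\qquad\text{and}\qquad\eps\,B_{\bar a},\qquad\text{where }\bar a=gf^2a .
\end{equation}
They are equal in $\Lambda$, and both have weight exactly $1$. If $s(a)$ is
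plain, $\bar a$ is the other corner starting at $s(a)$. If $s(a)$ is
enclosing, $\bar a=a$. In both cases the last letter of $B_{\bar a}$ is
$f^2a$.

\subsection*{Step 1: words of weight greater than $1$ vanish in $\Lambda$}
We claim that such a word equals, in $\Lambda$, a multiple of a heavier word.
If it has a turn, rewrite that turn. Otherwise it goes more than once around a
puncture, so up to a scalar it contains $B_a\eps\,a$. By \eqref{e:overlap} we
may replace this by $\eps B_{\bar a}\,a$, which has the same weight and ends in
the turn $f^2a\cdot a$. Now rewrite that turn.

By iteration, the word equals multiples of arbitrarily long words. It is
therefore zero, because the Jacobian ideal is closed. So all long paths vanish
and $\Lambda$ is finite-dimensional. Moreover, repeated rewriting shows that
$\Lambda$ is spanned by the words of weight at most $1$ without turns.

\subsection*{Step 2: the trace}
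A \emph{necklace} is a closed word $a_1\delta_1\cdots a_k\delta_k$ with
$k\ge1$, read cyclically. The $e_i$ and the necklaces form a basis of
$KQ/[KQ,KQ]$. Indeed, this is true of cycles up to rotation, and passing to the
basis $\{1_s,\eps_s\}$ at every position commutes with rotation. We may
therefore define a trace on $KQ$ by $\tau(e_i)=0$ and the following rules for
a necklace $m$.
\begin{enumerate}
\item[(i)] If $m$ has weight greater than $1$, then $\tau(m)=0$.
\item[(ii)] If $m$ has weight at most $1$ and no turn, it is a single
\emph{circuit} $a^{[n_a]}\eps$ around a puncture. Put $\tau(m)=1/c_a$, so that
$\tau(B_a\eps)=1$.
\item[(iii)] If $m$ has a turn and rewriting it gives $m'$, then
$\tau(m)=\tau(m')$.
\end{enumerate}
In weight greater than $1$, rule (iii) follows from (i). On the finitely many
other necklaces with a turn, it defines $\tau$ by descending induction on the
weight. We must check that two turns of $m$ give the same value.

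If the turns have no letter in common, then after rewriting either one we can
still rewrite the other. Both orders give the same result, so the values agree
by induction.

Otherwise the turns form a product $a\cdot fa\cdot f^2a$ inside $m$. (A
necklace with a turn has at least three letters, as the sides of a triangle are
distinct.) Use \eqref{e:overlap}. If $m$ has a further letter, both rewritings
have weight greater than $1$, and both values are $0$. If not, then
$m=a\cdot fa\cdot f^2a\,\delta$, and the rewritings are $B_a\eps\delta$ and
$B_{\bar a}\eps\delta$ up to rotation. At an enclosing side these coincide. At
a plain side both have value $1$.

Thus (iii) holds for every turn of every necklace. This says that $\tau$ kills
the ideal generated by the relations \eqref{e:rel}. Since $\tau$ also kills all
long paths, it extends continuously to the completed path algebra and descends
to $\Lambda$.

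\subsection*{Step 3: non-degeneracy}
By Step~1, $\Lambda$ is spanned by the $e_i$ and the elements $e_ia^{[k]}e_j$
with $1\le k\le n_a$, $i\in[s(a)]$ and $j\in[s(g^ka)]$. For $k=n_a$ we use
\eqref{e:overlap} again. At a plain side it gives $B_a=B_{\bar a}$. At an
enclosing side it says that $B_a$ commutes with $\eps$, so $e_iB_ae_j=0$ for
$i\ne j$. Hence for $k=n_a$ we need only one element $z_i=e_iB_ae_i$ for each
arc $i$, where $i\in[s(a)]$.

Let $\mathcal B$ be the resulting spanning family. Give each $b\in\mathcal B$
a partner $b^*$ of weight $1-w(b)$:
\[
e_i^*=z_i,\qquad z_i^*=e_i,\qquad
(e_ia^{[k]}e_j)^*=c_a\,e_j\,(g^ka)^{[n_a-k]}\,e_i\quad(0<k<n_a).
\]
For $i\in[s]$, let $\sigma_i$ be the coefficient of $\eps_s$ when $e_i$ is
written in the basis $\{1_s,\eps_s\}$. It equals $1$ if $s$ is plain and
$\pm1/c_q$ if $s$ is enclosing, so it is never zero.

Take $b,b'\in\mathcal B$ with $w(b')\ge w(b)$, and expand $b'b^*$ into
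necklaces. These have weight at least $1$, so by (i) and (iii) only circuits
contribute to $\tau(b'b^*)$. A fan can be completed to a circuit in only one
way, and the idempotents at its ends must match. Therefore
\[
\tau(b'b^*)=0\ \text{ if } b'\ne b,\qquad
\tau(bb^*)=
\begin{cases}
\sigma_i&\text{if $b=e_i$ or $b=z_i$,}\\
\sigma_i\sigma_j&\text{if $b=e_ia^{[k]}e_j$ with $0<k<n_a$.}
\end{cases}
\]
Now let $x$ be a non-trivial linear combination of $\mathcal B$, and let $b$ be
a lightest element occurring in it. Then $\tau(xb^*)\ne0$. So $\mathcal B$ is a
basis of $\Lambda$ and the form is non-degenerate. This proves $(*)$.
\qed

\section{The four-punctured sphere}\label{s:four}

Now $M=\{1,2,3,4\}$ and $\lambda=c_1c_2c_3c_4=\prod_px_p\ne1$. There are four
triangles and six arcs. If $h$ triangles are self-folded, the dual graph of
the ordinary triangles has $4-h$ vertices and $6-2h$ edges. It is connected,
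has no loops, and has degrees at most $3$. So it is one of the following:
\begin{itemize}
\item the complete graph on four vertices ($h=0$), or a point ($h=3$);
\item a square with two opposite edges doubled ($h=0$), a triangle with one
edge doubled ($h=1$), or a double edge ($h=2$).
\end{itemize}
We prove $(*)$ for each of these two groups.

\subsection{The first group}\label{s:oct}
Here $T$ is a tetrahedron, or a triangle with three enclosing sides. The arcs
fall into three cyclically ordered pairs: the pairs of opposite edges, or the
sets $[s]$. There is one arrow from each arc to each arc of the next pair.
Label the arcs in each pair by $0$ and $1$, using $0$ for the sides of one
ordinary triangle. The potential is a combination of the eight $3$-cycles,
with coefficients $\kappa_{ijk}$ indexed by the labels. Put
\[
\rho=\prod_{i+j+k\text{ odd}}\kappa_{ijk}\Big/\prod_{i+j+k\text{ even}}\kappa_{ijk}.
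\]
For the tetrahedron, the even coefficients are $1$ and the odd ones are the
$-c_p$, so $\rho=\lambda$. In the other case $\kappa_{111}=1-\lambda$ and the
remaining coefficients are $1$, so $\rho=1-\lambda$. In both cases all
coefficients are non-zero and $\rho\ne1$.

Write paths as sequences of vertices, and let $i'$ be the other member of the
pair of $i$. The relations are $\kappa_{ijk}(ijk)+\kappa_{ij'k}(ij'k)=0$ and
their analogues starting at the other two pairs. They allow us to switch any
inner vertex of a path, at the cost of a non-zero scalar. Switching the second,
third, second and third vertex in turn gives
\[
(ijki')=\frac{\kappa_{ij'k}}{\kappa_{ijk}}\,
\frac{\kappa_{i'j'k'}}{\kappa_{i'j'k}}\,
\frac{\kappa_{ijk'}}{\kappa_{ij'k'}}\,
\frac{\kappa_{i'jk}}{\kappa_{i'jk'}}\,(ijki')=\rho^{\pm1}(ijki').
\]
So non-closed paths of length $3$ vanish. Every path of length $4$ contains one
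after at most one switch, so it vanishes too. Thus $\Lambda$ is spanned by the
$e_i$, one $3$-cycle $z_i$ at each vertex, and one path of length $1$ or $2$
from $i$ to $j$ whenever $i$ and $j$ lie in different pairs.

Let $\tau$ take the value $(-1)^{i+j+k}/\kappa_{ijk}$ on each rotation of the
$3$-cycle with labels $i,j,k$, and the value $0$ on all other paths. It is a
trace that kills the ideal of relations. It pairs $e_i$ with $z_i$, and the
path from $i$ to $j$ with the path from $j$ to $i$. These pairings are non-zero
and all others are zero, which proves $(*)$.

\subsection{The second group}
Here the four triangles form two pairs of adjacent triangles, and the pairs
meet along exactly two arcs $j,k$. These arcs cut the sphere into two
once-punctured digons $D_1,D_2$, say with inner punctures $1,2$ and vertices
$3,4$. Crossing $D_u$ around its two vertices gives a fan $p_u$ from $j$ to $k$
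and a fan $q_u$ from $k$ to $j$. With suitable numbering, the punctures $3$ and
$4$ contribute $-c_3p_1q_2-c_4p_2q_1$ to $W$. For each digon there are two
possibilities.
\begin{itemize}
\item $D_u$ contains a self-folded triangle. Then one of $p_u,q_u$ is an arrow
$y$, and the other is $c_u$ times the path of length $2$ through the folded
arc. The digon contributes $c_u^{-1}p_uq_u+y\tilde y$, where $\tilde y$ is the
path of length $2$ through the enclosing loop.
\item The puncture $u$ is joined to both vertices. Then $p_u,q_u$ have length
$2$. The digon contributes $\gamma A+\gamma'A'-c_u\gamma\gamma'$, where
$\gamma,\gamma'$ are the corners at $u$ and $AA'$ is a rotation of $p_uq_u$.
The substitution $\gamma\mapsto\gamma+c_u^{-1}A'$,
$\gamma'\mapsto\gamma'+c_u^{-1}A$ turns this into
$c_u^{-1}p_uq_u-c_u\gamma\gamma'$. We remove the trivial summand on
$\gamma,\gamma'$.
\end{itemize}
In all cases the potential becomes
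\[
\sum_{u,v}\kappa_{uv}\,p_uq_v+\sum_y y\tilde y,\qquad
\kappa=\begin{pmatrix}c_1^{-1}&-c_3\\-c_4&c_2^{-1}\end{pmatrix},
\]
where $y$ runs over those of the four fans that are arrows. The entries of
$\kappa$ are non-zero, and so is its determinant, since $\lambda\ne1$.

\emph{The relations.} Put $V=Kp_1\oplus Kp_2$ and $V'=Kq_1\oplus Kq_2$. Pair
them by $\langle p_u,q_v\rangle=(-1)^{u+v}/\kappa_{uv}$. This pairing is
non-degenerate, again since $\lambda\ne1$. Each of the four fans $y$ is
orthogonal to the vector $y^\perp$ given by
$p_u^\perp=\sum_v\kappa_{uv}q_v$ and $q_v^\perp=\sum_u\kappa_{uv}p_u$.

Each of the four vertices $r\ne j,k$ has one incoming arrow $\alpha_r$ and one
outgoing arrow $\beta_r$. After rescaling $\alpha_r$, the path $\alpha_r\beta_r$
is $y$ or $\tilde y$ for one of the four fans $y$, and each fan occurs once in
this way. Put $(m_r,\ell_r)=(y,y^\perp)$ in the first case and
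$(m_r,\ell_r)=(-y^\perp,y)$ in the second. The Jacobian relations are then
\begin{equation}\label{e:four}
\alpha_r\beta_r=m_r,\qquad \ell_r\alpha_r=0,\qquad \beta_r\ell_r=0 .
\end{equation}
One of $m_r,\ell_r$ spans a line $L_r\subset V$, and the other spans
$L_r^\perp\subset V'$. The four lines $L_r$ are spanned by
$p_1,p_2,q_1^\perp,q_2^\perp$, so they are distinct.

\emph{Finite dimension.} By \eqref{e:four}, $m_r\ell_r=\ell_rm_r=0$. For three
distinct lines $L\subset V$, the subspaces $L\otimes L^\perp$ span the
three-dimensional kernel of the pairing $V\otimes V'\to K$. Hence there are
$z_j,z_k\in\Lambda$ with
\[
\xi\eta=\langle\xi,\eta\rangle z_j,\qquad \eta\xi=\langle\xi,\eta\rangle z_k
\qquad(\xi\in V,\ \eta\in V').
\]
We can write $z_j$ or $z_k$ as such a product with any prescribed non-zero
first factor, or any prescribed non-zero last factor. Prescribing $\ell_r$, or a
vector orthogonal to a given $\xi$ or $\eta$, shows that every arrow
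annihilates $z_j$ and $z_k$ on both sides. So the paths with both ends in
$\{j,k\}$ lie in the span of $e_j,e_k,V,V',z_j,z_k$, and the long ones vanish.
Every other path of positive length is obtained from one of these by putting
some $\beta_r$ in front, some $\alpha_{r'}$ behind, or both. Thus $\Lambda$ is
finite-dimensional.

\emph{The trace.} A cycle passing exactly once through each of $j$ and $k$ is,
up to rotation, a path from $j$ to $k$ followed by a path back. Define $\tau$ on
it by pairing these two paths, reading $\tilde y$ as $-y^\perp$. Let $\tau$
vanish on all other paths. Since $m_r$ is orthogonal to $\ell_r$, this trace
kills the ideal generated by \eqref{e:four}.

\emph{Non-degeneracy.} We check that $\tau$ pairs $e_i\Lambda e_{i'}$ perfectly
with $e_{i'}\Lambda e_i$ for any two vertices $i,i'$. By symmetry we may assume
that $\alpha_r$ starts at $j$. Choose $\eta_r\in V'$ with
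$\langle m_r,\eta_r\rangle=1$, so that $V'=K\ell_r\oplus K\eta_r$, and put
$z_r=\beta_r\eta_r\alpha_r$. If $r'\ne r$ and $\alpha_{r'}$ also starts at $j$,
then $e_r\Lambda e_{r'}=\beta_rV'\alpha_{r'}=0$, because $\ell_r$ and
$\ell_{r'}$ span $V'$. For the other pairs of vertices, the spanning sets and
pairings are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
(i,i')&e_i\Lambda e_{i'}&e_{i'}\Lambda e_i&\text{pairing}\\\hline
(i,i)&e_i,\ z_i&z_i,\ e_i&\text{identity matrix}\\
(j,k)&V&V'&\langle\ ,\ \rangle\\
(j,r)&\alpha_r&\beta_r\eta_r&1\\
(r,k)&\beta_r&\eta_r\alpha_r&1\\
(r,r'),\ \alpha_{r'}\text{ starting at }k&\beta_r\alpha_{r'}&\beta_{r'}\alpha_r&
\langle m_r,m_{r'}\rangle
\end{array}
\]
The last value is non-zero because $L_r\ne L_{r'}$. This proves $(*)$ and
completes the proof of the theorem. \qed

\begin{thebibliography}{DWZ}

\bibitem[BG]{BG} M.~Barot and C.~Geiss, \emph{Tubular cluster algebras},
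Math. Z. 271 (2012), 1091--1115.

\bibitem[B]{B} G.~M.~Bergman, \emph{The diamond lemma for ring theory},
Adv. Math. 29 (1978), 178--218.

\bibitem[D]{D} L.~Demonet, \emph{Algebras of partial triangulations},
arXiv:1602.01592.

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with
potentials and their representations I: Mutations}, Selecta Math. 14 (2008),
59--119.

\bibitem[ES1]{ES1} K.~Erdmann and A.~Skowro\'nski, \emph{Weighted surface
algebras}, arXiv:1703.02346.

\bibitem[ES2]{ES2} K.~Erdmann and A.~Skowro\'nski, \emph{Weighted surface
algebras: general version}, arXiv:1902.04063.

\bibitem[GP]{GP} C.~Geiss and J.~A.~de la Pe\~na, \emph{Auslander--Reiten
components for clans}, Bol. Soc. Mat. Mexicana (3) 5 (1999), 307--326.

\bibitem[G]{G} R.~Guo, \emph{Geometric angle structures on triangulated
surfaces}, arXiv:math/0601486.

\bibitem[LF1]{LF1} D.~Labardini-Fragoso, \emph{Quivers with potentials
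associated to triangulated surfaces}, Proc. London Math. Soc. 98 (2009),
797--839; arXiv:0803.1328.

\bibitem[LF2]{LF2} D.~Labardini-Fragoso, \emph{Quivers with potentials
associated to triangulated surfaces, Part II: Arc representations},
arXiv:0909.4100.

\bibitem[LF4]{LF4} D.~Labardini-Fragoso, \emph{Quivers with potentials
associated to triangulated surfaces, Part IV: Removing boundary assumptions},
arXiv:1206.1798.

\bibitem[L1]{L1} S.~Ladkani, \emph{On Jacobian algebras from closed surfaces},
arXiv:1207.3778.

\bibitem[L2]{L2} S.~Ladkani, \emph{From groups to clusters}, arXiv:1608.00321.

\bibitem[TV]{TV} S.~Trepode and Y.~Valdivieso-D\'iaz, \emph{On finite
dimensional Jacobian algebras}, arXiv:1207.1917.

\end{thebibliography}
\end{document}
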